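\documentclass[tightenlines,eqsecnum,floats,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Loop quantization of general metric theories of gravity and its semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loop quantization is extended to every theory of a metric and tensor fields whose geometrical dynamics has local constraints, of arbitrary differential order. Self-adjoint, graph-preserving Hamiltonian and master constraint operators are constructed. In gauge invariant coherent states, the constraint operators and their nested commutators tend to the classical values when first $\hbar\rightarrow0$ and then the graph is refined. For analytic data on the three-torus, the quantum evolution converges to the classical solution during a time independent of the graph. This holds for scalar-tensor theories, for all nondegenerate higher-derivative theories, and for Weyl and critical gravity. The main tool is a system of exact local canonical coordinates on the holonomy-flux phase space of a cubic graph, in which the triad is Poisson commutative.
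\end{abstract}

\keywords{Modified gravity, higher-derivative gravity, loop quantum gravity, semiclassical limit}

\maketitle

\section{Introduction}

The kinematics of loop quantum gravity (LQG) \cite{Th07,As04} needs only an $su(2)$ connection and its momentum, and so it is not tied to general relativity (GR). Zhang and Ma used this fact to construct Hamiltonian and master constraint operators for $f(\R)$ theories and scalar-tensor theories (STT) \cite{ZMf,ZMs,ZM}. In Ref.~\cite{ZM} they proposed that loop quantization should apply to any metric theory with a well-defined geometrical dynamics. They left open the semiclassical analysis, even for STT, and named Ho\v{r}ava-Lifshitz gravity \cite{Ho} and critical gravity \cite{LP} as further targets.

Later progress has been made one theory at a time. Connection dynamics was found for Weyl gravity \cite{CM}, and the lowest-order projectable Ho\v{r}ava theory was loop quantized \cite{ZYM}. The closest semiclassical results concern GR and graph-preserving operators on cubic graphs. Giesel and Thiemann obtained the classical limit of the extended master constraint \cite{AQG}. Han and Liu showed that the semiclassical lattice equations of gravity with dust tend to the continuum equations \cite{HL}. We know of no corresponding results for higher-derivative gravity.

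In this paper we treat all local metric theories at once, and we prove convergence of solutions as well as of constraints. Two difficulties have to be overcome. First, a general constraint is a nonpolynomial function of many derivatives of tensor fields, so that a term-by-term regularization is not available. We use instead coherent state quantization, which was applied to kinematical operators of LQG in Ref.~\cite{ADLMS}; see also Ref.~\cite{ST}. Second, the fluxes do not commute \cite{FGZ}. On a lattice of spacing $\eps$ this adds a term of the form $\eps E\times\delta H/\delta E$ to the evolution of the triad. The factor $\eps$ compensates for one derivative at the lattice scale. This is enough in a second-order theory, but not in a theory of higher order. We remove such terms by finding exact canonical coordinates, starting from the spinor description of twisted geometries \cite{FS}.

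The paper is arranged as follows. Section \ref{s2} gives the setting and states the results. In section \ref{s3} we construct the canonical coordinates and discretize the constraints. The Hamiltonian and master constraint operators are defined in section \ref{s4}, and their semiclassical limits are derived in section \ref{s5}. Section \ref{s6} treats the evolution and applies it to specific theories. The last section contains a summary and the limitations of the results. Greek letters $\mu,\nu$ are spacetime indices, $a,b$ are spatial indices, $i,j$ are internal indices, and $I,L$ are multi-indices. Dots and crosses refer to internal indices.

\section{General scheme\label{s2}}

Let $\Sigma$ be a closed oriented 3-manifold. We consider a phase space with conjugate pairs $(h_{ab},p^{ab})$ and $(\phi_B,\pi^B)$, where the $\phi_B$ are finitely many bosonic tensor fields. The constraints are assumed to be spatially covariant smooth functions of these variables and finitely many of their derivatives. We fix a unit of length and multiply the action by $8\pi G\gamma$, where $\gamma$ is the Immirzi parameter. Then $\hbar$ is a dimensionless number.

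To obtain connection dynamics, we replace $h_{ab}$ by a densitized triad $E^a$ with $\det E>0$. We also replace the $\phi_B$ by their triad components $\Phi$. These are spatial scalars with values in an orthogonal representation $W$ of $SO(3)$. At each point, $(E,\Phi)\mapsto(h,\phi_B)$ is a principal $SO(3)$ bundle. Write the symplectic potential on its cotangent bundle as $-k_a\cdot\delta E^a+\Pi\cdot\delta\Phi$. By cotangent bundle reduction, the original phase space is the quotient by rotations of the surface
\be
\mathcal G:=k_a\times E^a+\mu(\Phi,\Pi)=0, \label{gauss}
\ee
where the bilinear function $\mu$ generates the rotations of $W$. Let $e_a$ be the basis dual to $E^a$. Since $(\mathcal G\times e_a)\times E^a=-2\mathcal G$, the substitution $k_a\rightarrow k_a+\frac12\mathcal G\times e_a$ is a covariant projection onto this surface. We use it to extend all functions off the surface. The spin connection $\Gamma(E)$ is a functional gradient \cite{Th07}. Hence $A=\Gamma+k$ is conjugate to $E$, and $\mathcal G=\partial_aE^a+A_a\times E^a+\mu$.

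Put $z=(A,E,\Phi,\Pi)$. By a \emph{local density} $c$ we mean a real smooth function of a finite jet of $z$ which is gauge invariant and is a scalar density of weight one under orientation-preserving coordinate changes. Its domain may be any invariant open set of jets with $\det E>0$. The jets of all fields considered below are assumed to lie in this domain. For a smooth function $N$ we write $C(N)=\int_\Sigma d^3x\,Nc$.

The Hamiltonian constraints of STT in both sectors of Ref.~\cite{ZM}, and the conformal constraint, are local densities. So are the Hamiltonian constraints of quadratic gravity \cite{KOT}, and the Hamiltonian density of Ho\v{r}ava-Lifshitz gravity with its sixth-order terms. Another example is the integrand of the extended master constraint \cite{Th06},
\be
\M=\int_\Sigma d^3x\,\frac{H^2+h^{ab}V_aV_b+\cdots}{2\sqrt h}. \label{master}
\ee
Here $H$ and $V_a$ are the Hamiltonian and diffeomorphism constraints, and the dots stand for the squared norms of any further constraints.

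Let $\hil_\kin$ be the Hilbert space of LQG with point holonomies for $\Phi$, described in section \ref{s4}. Let $\hil_G$ and $\hil_{Diff}$ be the gauge invariant and diffeomorphism invariant spaces. The graphs of our states are built from lattices of spacing $\eps=1/n$. On $T^3$ we use one periodic lattice. Any other $\Sigma$ is first divided into finitely many cubes. We shall prove the following statements.

(i) For every local density there are self-adjoint operators $\hat C(N)$ on $\hil_\kin$. They are linear in $N$, gauge invariant and covariant under orientation-preserving diffeomorphisms. The master constraint gives a positive self-adjoint operator $\hat\M$ on $\hil_{Diff}$.

(ii) Let $z$ be smooth with $\mathcal G=0$. For large $n$ there are unit vectors $\Psi_n^\hbar\in\hil_G$, peaked on the holonomies and fluxes of $z$, such that for all local densities
\be
\limsup_{\hbar\to0}\big\|\big(\hat C(N)-C(N)[z]\big)\Psi_n^\hbar\big\|=O(1/n). \label{res1}
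\ee
For any $l\geq2$ functionals $C_1(N_1),\dots,C_l(N_l)$ we also have
\be
\limsup_{\hbar\to0}\Big\|\Big(\frac{[\hat C_1,[\hat C_2,\dots,\hat C_l]]}{(i\hbar)^{l-1}}-\{C_1,\{C_2,\dots,C_l\}\}[z]\Big)\Psi_n^\hbar\Big\|=O(1/n). \label{res2}
\ee
If $\Sigma$ has been divided into cubes, $N_l$ is required in Eq.~(\ref{res2}) to vanish near their faces.

(iii) For the same $z$ there are unit vectors in $\hil_{Diff}$ for which Eq.~(\ref{res1}) holds with $\hat\M$ and $\M[z]$.

(iv) Let $\Sigma=T^3$, and let $z$, $N$ and the local density $H$ be real analytic. Suppose that $H$ satisfies the weight condition (K) of section \ref{s6}, and let $z(t)$ be the flow of $H(N)$ through $z$. There is a $t_0>0$, independent of $n$, such that for $|t|\leq t_0$ and every local density
\be
\limsup_{\hbar\to0}\big\|\big(\hat C(f)-C(f)[z(t)]\big)e^{-it\hat H(N)/\hbar}\Psi_n^\hbar\big\|=O(1/n). \label{res3}
\ee
Condition (K) holds for STT, for nondegenerate metric Lagrangians of any order, and for Weyl and critical gravity.

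\section{Hamiltonian analysis on cubic graphs\label{s3}}

\subsection{Canonical coordinates}

Consider a periodic cubic lattice. The edge from $x$ to $x+\eps\hat a$ carries a holonomy $g\in SU(2)$ and a flux $P$ based at $x$. With the basis $\tau_i=-i\sigma_i/2$, its symplectic potential is $\Theta_e=P_i(dg\,g^{-1})^i$. Each vertex carries a canonical pair $(\Phi,\bPi)$.

For $j=|P|\neq0$, choose a spinor $s$ with $P=\frac12s^\dagger\sigma s$, and put $s'=g^{-1}s$. Then $|s|^2=|s'|^2=2j$. Differentiating $s=gs'$ gives $s^\dagger ds-s'^\dagger ds'=-i\Theta_e$, so that
\be
\Theta_e=-\im(s^\dagger ds-s'^\dagger ds'). \label{thetae}
\ee
This is the parametrization of Ref.~\cite{FS}. We now regroup the spinors by vertices. The step is similar in spirit to Haldane's description of neighbouring spins by a rotor \cite{Hal}.

Fix a vertex $x$ and an axis $a$. Let $s_+$ be the spinor $s$ of the outgoing edge and $s_-$ the spinor $s'$ of the incoming edge, each multiplied by a phase. We fix their relative phase by $s_-^\dagger s_+>0$, and write
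\be
s_\pm=u\pm w,\qquad u=ro,\quad r=|u|,\qquad n_a=o^\dagger\sigma o .
\ee
The phase condition says that $\im(u^\dagger w)=0$ and $|u|>|w|$. The unit vector $n_a$ does not depend on the remaining common phase. Let $J$ be the antilinear map $J(s_1,s_2)=(-\bar s_2,\bar s_1)$, which commutes with $SU(2)$. We fix the common phase by the gauge invariant rule
\be
(Jo_a)^\dagger(n_{a+1}\cdot\sigma)o_a>0, \label{phase}
\ee
with $a$ taken modulo 3. The left side has modulus $|n_a\times n_{a+1}|$, and it is multiplied by $e^{2i\chi}$ when $o_a\to e^{i\chi}o_a$. Thus $o_a$ is determined up to sign by $n_1,n_2,n_3$. The twist angle of an edge is defined by
\be
g\,s_-(x+\eps\hat a)=e^{-i\xi/2}s_+(x). \label{twist}
\ee
A change of sign shifts $\xi$ by $2\pi$, and we use its representative modulo $2\pi$ in $(-\pi,\pi)$. All these quantities are analytic on the open set where $s_-^\dagger s_+\neq0$, $\det(n_1,n_2,n_3)>0$ and $\xi\neq\pi$ modulo $2\pi$.

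The changes of phase contribute $j\,d\xi$ to Eq.~(\ref{thetae}). At each vertex and axis, $\im(u^\dagger w)=0$ gives
\be
\im(s_+^\dagger ds_+-s_-^\dagger ds_-)=4\im(w^\dagger du)=4r\im(w^\dagger do).
\ee
Define $\bE^a(x)=j_an_a$, where $j_a$ belongs to the outgoing edge. Since $o_a$ is locally a function of $\bE(x)$, we can define $\bK_a(x)$ by
\be
\bK_a\cdot d\bE^a=\sum_a\Big[\xi_a\,d|\bE^a|+4r_a\im(w_a^\dagger do_a)\Big]. \label{defK}
\ee
The sign ambiguity drops out of this expression. Summing over the lattice, we obtain
\be
\sum_e\Theta_e=d\Big(\sum_ej_e\xi_e\Big)-\sum_x\bK_a(x)\cdot d\bE^a(x). \label{darboux}
\ee
Both $(g,P)$ and $(\bK,\bE)$ have 18 components per vertex. Hence $(\bK,\bE)$ are local canonical coordinates:
\be
\{\bK_a^i(x),\bE^b_j(x')\}=\delta_a^b\delta^i_j\delta_{xx'},\qquad\{\bE,\bE\}=\{\bK,\bK\}=0. \label{ccr}
\ee
They depend only on the edges at $x$ and at its neighbours, and they rotate as vectors under a gauge transformation at $x$. We contract Eq.~(\ref{darboux}) with the generator of such a transformation. Since $\sum j\xi$ is invariant, the Gauss constraint at $x$ is exactly
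\be
\bK_a\times\bE^a+\mu(\Phi,\bPi). \label{latgauss}
\ee

The inverse map is also local. The field $\bE$ determines $o$ and the norms $j_\pm$ of the outgoing and incoming fluxes. Write $rw=\beta o+\lambda Jo$, where $\beta$ is real. The conditions $|s_\pm|^2=2j_\pm$ become
\be
\beta=\tfrac12(j_+-j_-),\qquad r^4-(j_++j_-)r^2+\beta^2+|\lambda|^2=0, \label{inverse}
\ee
and $|u|>|w|$ selects the larger root. The forms $d|\bE^a|$, together with the real and imaginary parts of $(Jo_a)^\dagger do_a$, are a basis of covectors on the space of triads. So Eq.~(\ref{defK}) gives $\xi$ and $\lambda$ as linear functions of $\bK$ and $\beta$. Then Eq.~(\ref{inverse}) gives $r$. Finally $P=\frac12s_+^\dagger\sigma s_+$, and $g$ is the unique element of $SU(2)$ satisfying Eq.~(\ref{twist}). For slowly varying $\bE$ we choose the signs so that the spinors $o$ at the two ends of an edge are close.

\subsection{Continuum limit}

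Let $y=(K,E,\Phi,\Pi)$ be smooth with $\det E>0$. Its \emph{sample} is the lattice configuration obtained by the inverse map from
\be
(\bK,\bE,\Phi,\bPi)(x)=(\eps K,\eps^2E,\Phi,\eps^3\Pi)(x). \label{sample}
\ee
It exists for small $\eps$, because $j_\pm$ are of order $\eps^2$ while $\beta,\lambda=O(\eps^3)$.

Let $S_a$ be the shift by $\eps\hat a$, and let $\nabla_a=(S_a-1)/\eps$. By a \emph{lattice expression} we mean a function $G(\eps,x,y_{IL})$ of finitely many variables $y_{IL}=S^L\nabla^Iy(x)$ which is smooth near the set $\eps=0$, $y_{IL}=\partial^Iy$. Its restriction to that set is a function of the jet of $y$, called its limit $G^0$. On smooth fields $G=G^0+O(\eps)$, uniformly when sufficiently many derivatives are bounded and the jets stay in a compact part of the domain. Shifts and smooth functions of lattice expressions are lattice expressions. So is
\be
\nabla_aG=\int_0^1d\theta\,\Big[\frac{\partial G}{\partial x^a}+\sum_{I,L}\frac{\partial G}{\partial y_{IL}}\,y_{I+\hat a,L}\Big], \label{chain}
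\ee
where the derivatives of $G$ are evaluated at $x+\theta\eps\hat a$ and $(1-\theta)y_{IL}+\theta y_{I,L+\hat a}$. Its limit is the total derivative $\partial_aG^0$. For $F=\eps^3\sum_xG$, summation by parts gives
\be
\eps^{-3}\frac{\partial F}{\partial y(x)}=\sum_{I,L}S^{-L}(-S^{-1}\nabla)^I\frac{\partial G}{\partial y_{IL}}. \label{euler}
\ee
The limit of $\sum_L\partial G/\partial y_{IL}$ is $\partial G^0/\partial(\partial^Iy)$. Hence the limit of Eq.~(\ref{euler}) is the functional derivative of $\int G^0$. By Eqs.~(\ref{ccr}) and (\ref{sample}), the Poisson bracket of two lattice sums is again a lattice sum, and its limit is the continuum bracket. The same follows for nested brackets by induction. For related results on lattice metric variables, see Ref.~\cite{LS}.

We next identify the connection carried by the sample. By Eq.~(\ref{inverse}), the quantities $\tilde u=u/\eps$, $\tilde w=w/\eps^2$ and $\tilde\xi=\xi/\eps$ are lattice expressions, and $|\tilde u_a|^2\to2|E^a|$. Equation (\ref{twist}) then gives
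\be
g=\exp\big(\eps A_a^i\tau_i+O(\eps^2)\big),\qquad P=\eps^2E^a+O(\eps^3) \label{holo}
\ee
for some smooth $A$. Put $D_a=\partial_a+A_a^i\tau_i$. At first order in $\eps$, Eq.~(\ref{twist}) reads $2\tilde w=D_a\tilde u+\frac i2\tilde\xi\tilde u$. The condition $\im(u^\dagger w)=0$ now yields $\tilde\xi=-2\im(o^\dagger D_ao)$. Inserting these limits in Eq.~(\ref{defK}), we find
\be
K_a\cdot\delta E^a=\sum_a\Big[-2\im(o_a^\dagger D_ao_a)\,\delta|E^a|+4|E^a|\im\big((D_ao_a)^\dagger\delta o_a\big)+2\partial_a|E^a|\,\im(o_a^\dagger\delta o_a)\Big]. \label{limitK}
\ee
The terms containing $A$ add up to $\sum_aA_a\cdot(n_a\delta|E^a|+|E^a|\delta n_a)=A_a\cdot\delta E^a$. For the other terms we use
\[
\delta\im(o^\dagger\partial_ao)-\partial_a\im(o^\dagger\delta o)=-2\im(\partial_ao^\dagger\delta o)
\]
and integrate by parts. The result is
\be
A_a=K_a+B_a,\qquad B_a=\frac{\delta}{\delta E^a}\int d^3x\sum_b2|E^b|\im(o_b^\dagger\partial_bo_b). \label{AK}
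\ee
Thus $z\leftrightarrow y$ is a canonical transformation, and $B$ is linear in $\partial E$. It depends on the coordinate axes, but it scales like $A$ under dilations. Equation (\ref{limitK}) shows that $K$ is gauge covariant. The difference of the outgoing and incoming fluxes along the axis $a$, divided by $\eps^3$, has the limit $\partial_aE^a+A_a\times E^a$ (no sum). Comparing with Eq.~(\ref{latgauss}), we get $\mathcal G=K_a\times E^a+\mu$. Therefore the sample of a solution of $\mathcal G=0$ satisfies the lattice Gauss constraint exactly.

We also need the variables $(\bK',\bE')$ defined by any of the 24 rotated choices of axes. Reversing an axis replaces $(s_+,s_-)$ by $(Js_-,Js_+)$. This reverses $n_a$ and leaves $j_e$ and the angle in Eq.~(\ref{twist}) unchanged. Hence $E'$ is an analytic function of shifted values of $E$, and conversely. The new rule (\ref{phase}) multiplies $o_a$ by a phase $e^{i\chi_a(E)}$, so that $\xi'-\xi=-2\eps\nabla_a\chi_a$. Writing Eq.~(\ref{darboux}) for both choices gives
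\be
\sum\bK'\cdot d\bE'=\sum\bK\cdot d\bE+d\sum_ej_e(\xi'_e-\xi_e). \label{rotate}
\ee
It follows that $K'$ is linear in shifted values of $K$ and $\nabla E$, with coefficients analytic in shifted values of $E$. In particular $y'$ is a lattice expression. The derivation of Eq.~(\ref{AK}) applies in the rotated coordinates, so the limit of $y'$ describes the same field $z$.

\subsection{Discretized constraints}

Given a local density, we substitute Eq.~(\ref{AK}) and regard it as a function $c(\partial^Iy)$. There is a unique rotation which turns the matrix $\bE^a_i(x)$ into a positive symmetric one. We apply it to $(\bK,\bE,\Phi,\bPi)(x)$ and call the gauge invariant result $\mathbf Y(x)$. Let $\Delta_a=S_a-1$ be the undivided difference. Choose $R$ so that $c(\Delta^I\mathbf Y(0))$ involves only edges within the grid $\{-R+1,\dots,R-1\}^3$.

Now let $\alpha$ be any embedded graph. A \emph{chart} at a vertex $v$ is an injective graph homomorphism from the grid $\{-R,\dots,R\}^3$ into $\alpha$ which sends $0$ to $v$. We require that all vertices of its image be six-valent and carry no loops. We also require that at $v$ opposite edges have opposite tangents and the three positive edges be positively oriented. Define
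\be
c_v=\text{the average of }c\big(\Delta^I\mathbf Y(v)\big)\text{ over all charts at }v, \label{cv}
\ee
and put $c_v=0$ if there is no chart. This function is gauge invariant, and its definition uses neither coordinates nor a lattice spacing. On a large periodic lattice a chart sends squares to squares, and hence straight lines to straight lines. So there are exactly 24 charts at each vertex.

Under the dilation $x\to x/\eps$ the fields acquire the factors in Eq.~(\ref{sample}), each derivative acquires a factor $\eps$, and $c$ acquires a factor $\eps^3$. As in Ref.~\cite{QSDV}, this is the role of density weight one. Using also the gauge and rotation invariance of $c$, we see that on samples $\eps^{-3}c_v$ is a lattice expression with limit $c$. Put $C^{(n)}(N)=\sum_vN(v)c_v$, and let $\zeta_n$ be the sample of $z$. The previous subsection gives
\be
C^{(n)}(N)(\zeta_n)=C(N)[z]+O(\eps),\qquad
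\{C_1^{(n)},\{\dots,C_l^{(n)}\}\}(\zeta_n)=\{C_1,\{\dots,C_l\}\}[z]+O(\eps). \label{classical}
\ee

For general $\Sigma$, take a smooth triangulation. In each tetrahedron the region where a given barycentric coordinate $\lambda_0$ is the largest is a cube, with coordinates $\lambda_i/\lambda_0$ taken in positively oriented order. In each cube we extend $y$ to smooth fields on a larger torus, sample them, and keep the lattice points in the open cube with the edges between them. The edges may be deformed into analytic ones with the same end points and tangents.

Boundary vertices of different cubes may be joined by further edges with arbitrary nonzero fluxes. We then attach a small loop to every boundary vertex. A loop contributes $P-\mathrm{Ad}(g^{-1})P$ to the Gauss constraint, and any vector has this form with $P\neq0$. So we obtain a graph $\alpha_n$ and a point $\zeta_n$ with nonzero fluxes which satisfies every Gauss constraint. Only $O(n^2)$ vertices have no chart, and they account for $O(\eps)$ of the Riemann sum. If $N_l$ vanishes near the faces, the brackets in Eq.~(\ref{classical}) involve only vertices far from them, where the periodic calculation applies. Hence Eq.~(\ref{classical}) holds on every $\Sigma$.

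\section{Loop quantization of metric theories\label{s4}}

\subsection{Hamiltonian constraint}

For the geometry we use the Ashtekar-Lewandowski space $\hil^{\rm gr}_\kin=\bigoplus_\alpha\hil'_\alpha$ \cite{As04}. For the matter we embed $W$ in the sphere $S_W=W\cup\{\infty\}$ by stereographic projection. The group $SO(3)$ acts on this sphere by isometries. Let $\hil^\Phi_\kin$ be the infinite tensor product of the spaces $L^2(S_W)$ over the points of $\Sigma$, based on the constant function. For one scalar field this is the polymer representation of the point holonomies $e^{2i\arctan\Phi(x)}$, with integer labels. We put $\hil_\kin=\hil^{\rm gr}_\kin\otimes\hil^\Phi_\kin$.

The edges and vertices of $\alpha$ have the configuration space $Q=SU(2)^{E(\alpha)}\times S_W^{V(\alpha)}$, which is a product of round spheres. On one sphere, of dimension $D$, we assign to $\zeta=(q,p)$ the state
\be
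\psi_\zeta(x)=\mathcal N_\hbar\,\varrho(|X|)\exp\Big[\frac{ip\cdot X-|X|^2/2}{\hbar}\Big],\qquad X=\exp_q^{-1}x. \label{coh}
\ee
Here $\varrho$ is a fixed smooth cutoff of small support, equal to 1 near 0. Let $d\zeta=dq\,dp/(2\pi\hbar)^D$. By Plancherel's theorem in $p$, the operator $\int d\zeta\,|\psi_\zeta\rangle\langle\psi_\zeta|$ is multiplication by a function. By rotational symmetry this function is constant. We choose $\mathcal N_\hbar=(\pi\hbar)^{-D/4}(1+O(\hbar))$ so that it equals 1.

On $Q$ we take products of these states and define
\be
T(f)=\int_{T^*Q}d\zeta\,f(\zeta)\,|\psi_\zeta\rangle\langle\psi_\zeta| .
\ee
Then $T(1)=1$ and $\|T(f)\|\leq\sup|f|$. Bounded real functions give self-adjoint operators, and nonnegative functions give positive ones. Moreover $T(f)$ acts only on those factors on which $f$ depends. Gauge transformations, permutations of edges and vertices, and reversals of edges are isometries of $Q$. Each of them sends $\psi_\zeta$ to the state labelled by the image of $\zeta$, with no additional phase. So $T$ is equivariant under all of them.

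Let $c_v^\hbar=\max(-\hbar^{-1},\min(c_v,\hbar^{-1}))$ where $c_v$ is defined, and $c_v^\hbar=0$ elsewhere. Let $\mathsf P_\alpha$ be the projection onto $\hil'_\alpha\otimes\hil^\Phi_\kin$. Following the graph-preserving prescription of Refs.~\cite{Th06,AQG}, we define
\be
\hat C(N)=\bigoplus_\alpha\ \sum_{v\in V(\alpha)}N(v)\,\mathsf P_\alpha T(c_v^\hbar)\mathsf P_\alpha . \label{op}
\ee
This is a direct sum of bounded self-adjoint operators, and hence it is self-adjoint on its natural domain. It commutes with gauge transformations. An orientation-preserving diffeomorphism $\varphi$ maps charts to charts, so it transforms $\hat C(N)$ into $\hat C(N\circ\varphi^{-1})$. In the case of STT, Eq.~(\ref{op}) covers arbitrary smooth functions $\omega(\phi)$ and $\xi(\phi)$ in either sector, and no separate operators for them have to be assumed.

\subsection{Master constraint}

For the integrand of Eq.~(\ref{master}) we use Eq.~(\ref{op}) with $N=1$. In this case we assign the value $\hbar^{-1}$, instead of 0, to configurations at which the vertex function is undefined. The resulting operator is positive and commutes with diffeomorphisms.

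The space $\hil_G$ is a direct sum of separable spaces $\hil_{\alpha,Y}$, where $Y$ is the finite set of points outside $V(\alpha)$ at which the matter is excited. Group averaging identifies $\hil_{Diff}$ with a direct sum over the diffeomorphism classes of $(\alpha,Y)$ \cite{As04}. Each summand is the subspace of $\hil_{\alpha,Y}$ invariant under the finite group of graph symmetries, and we fix its free normalization by this identification. Our operator is bounded on $\hil_{\alpha,Y}$ and preserves this subspace. The direct sum of its restrictions is a positive self-adjoint operator $\hat\M$ on $\hil_{Diff}$. This completes the proof of statement (i).

\section{Semiclassical analysis\label{s5}}

\subsection{Estimates on a fixed graph}

In this subsection the graph is fixed and $\hbar\to0$. For $\zeta$ in a compact set, all $\zeta'$ and every $m$, we have
\be
|\langle\psi_\zeta,\psi_{\zeta'}\rangle|\leq C_m\big(1+\mathrm{dist}(\zeta,\zeta')/\sqrt\hbar\big)^{-m}. \label{overlap}
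\ee
The Gaussians give the decay in $|q-q'|/\sqrt\hbar$. When $|p-p'|$ is large compared with $|q-q'|$, the gradient of the phase is bounded below by a multiple of $|p-p'|$. Each integration by parts then gains a factor $O(\sqrt\hbar/|p-p'|)$.

For $a\in C_c^\infty(T^*Q)$, the operator $T(a)$ is a semiclassical pseudodifferential operator with principal symbol $a$. This is familiar for transforms of this type \cite{WZ}, and it can be checked as follows. The phase of the kernel $T(a)(x,x')$ is $p\cdot(X-X')$. In local coordinates it becomes $\eta\cdot(x-x')$ after an invertible linear change $p\mapsto\eta$. The $q$ integral is a Laplace integral with a nondegenerate minimum at the midpoint of $x$ and $x'$. It produces $e^{-\mathrm{dist}(x,x')^2/4\hbar}\,b_\hbar(x,x',\eta)$, where $b_\hbar$ is bounded in $C_c^\infty$ and $b_\hbar(x,x,\eta)=a(x,\eta)+O(\hbar)$. The Gaussian factor is absorbed by convolving $b_\hbar$ in $\eta$ with a normalized Gaussian of covariance $O(\hbar)$. This leaves a standard amplitude, rapidly decreasing in $\eta$, with the same leading term.

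We use the following standard facts about such operators \cite{Zw}. The product $A_1A_2$ and the commutator $[A_1,A_2]/i\hbar$ are again pseudodifferential, with principal symbols $a_1a_2$ and $\{a_1,a_2\}$. The norm is at most the supremum of the modulus of the principal symbol, up to $o(1)$. For real $a$ and bounded times, conjugation by $e^{-itT(a)/\hbar}$ preserves this class modulo $O(\hbar^\infty)$ and transports wave front sets along the flow of $a$. The last fact is Egorov's theorem.

We say that a bounded family $\Psi^\hbar$ is \emph{concentrated} on a compact set $Z$ if the integral of $|\langle\psi_\zeta,\Psi^\hbar\rangle|^2$ over the complement of any neighbourhood of $Z$ is $O(\hbar^\infty)$. By Eq.~(\ref{overlap}), $\psi_\zeta$ is concentrated at $\zeta$. A family concentrated on $Z$ has four properties.

(a) If $|f|=O(\hbar^{-1})$ and $f=a\in C_c^\infty$ on a fixed neighbourhood of $Z$, then $T(f)\Psi=T(a)\Psi+O(\hbar^\infty)$. This follows from $\|T(b)\Psi\|^2\leq\int d\zeta\,|b|^2|\langle\psi_\zeta,\Psi\rangle|^2$. We may take the support of $a$ arbitrarily close to $Z$, so Eq.~(\ref{overlap}) shows that $T(f)\Psi$ is again concentrated on $Z$. In particular $\Psi=T(\vartheta)\Psi+O(\hbar^\infty)$ for every cutoff $\vartheta$ equal to 1 near $Z$.

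(b) If the principal symbol of $A_1$ has the constant value $\lambda$ on $Z$, then $\|(A_1-\lambda)\Psi\|\to0$. To see this, apply the norm bound to $(A_1-\lambda)T(\vartheta)$ and shrink the support of $\vartheta$.

(c) For the graphs $\alpha_n$, if all fluxes are nonzero on $Z$, then $\mathsf P_\alpha\Psi=\Psi+O(\hbar^\infty)$. Indeed $\mathsf P_\alpha$ removes the constant function on each edge. By integration by parts, its overlap with the state (\ref{coh}) is $O(\hbar^\infty)$ when $p\neq0$. This bound is uniform on the support of a suitable $\vartheta$.

(d) The family $e^{-itT(a)/\hbar}\Psi$ is concentrated on the image of $Z$ under the flow of $a$, uniformly for bounded $t$. This follows by applying Egorov's theorem to $T(\vartheta)$.

\subsection{Invariant states}

We obtain invariant states by projection, as is done for heat kernel states in Ref.~\cite{BT}. Let $\mathfrak G$ be the gauge group of $\alpha_n$, or its finite extension by the graph symmetries. Let $Z$ be the orbit of $\zeta=\zeta_n$, with invariant probability measure $dm$. The projection of $\psi_\zeta$ onto the invariant vectors is $\bar\psi=\int_Z\psi_{\zeta'}\,dm(\zeta')$. We have to show that it is not too small.

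The Gauss constraint vanishes on $Z$, and hence so does the pullback of $p\cdot dq$ to $Z$. Parametrize $Z$ near $\zeta$ by $\sqrt\hbar\,\theta$, and use normal coordinates centred at $q$. Up to terms which vanish as $\hbar\to0$ at fixed $\theta$, the Gaussian integral gives
\be
\langle\psi_\zeta,\psi_{\zeta'}\rangle=\exp\Big[-\frac{|q'-q|^2+|p'-p|^2}{4\hbar}-\frac{i(p+p')\cdot(q'-q)}{2\hbar}\Big].
\ee
The expression $\frac12(p+p')\cdot(q'-q)$ is the trapezoidal approximation to $\int p\cdot dq=0$ along a curve in $Z$. It is therefore $O(\hbar^{3/2})$, and the overlap tends to a positive Gaussian in $\theta$. By Eq.~(\ref{overlap}) and dominated convergence,
\be
\|\bar\psi\|^2=\int_Z\langle\psi_\zeta,\psi_{\zeta'}\rangle\,dm=(c_0+o(1))\,\hbar^{\dim Z/2},\qquad c_0>0.
\ee
Normalization thus costs only a power of $\hbar$. Together with property (c), this shows that
\be
\Psi_n^\hbar=\mathsf P_\alpha\bar\psi/\|\mathsf P_\alpha\bar\psi\|
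\ee
is concentrated on $Z$. By Eq.~(\ref{holo}), it is peaked on the holonomies and fluxes of $z$.

Take first $\mathfrak G$ to be the gauge group. For large $n$ the functions $C^{(n)}_k$ are smooth near $Z$, and for small $\hbar$ the truncation has no effect there. Choose $a_k\in C_c^\infty$ equal to $C_k^{(n)}$ near $Z$. By (a) and (c), every product of the operators $\hat C_k$ acts on $\Psi_n^\hbar$ like the same product of the $T(a_k)$, up to $O(\hbar^\infty)$. The nested commutator of the $T(a_k)$, divided by $(i\hbar)^{l-1}$, has the nested Poisson bracket as its principal symbol. By gauge invariance this symbol, like each $a_k$, is constant on $Z$. Property (b) and Eq.~(\ref{classical}) now give Eqs.~(\ref{res1}) and (\ref{res2}). This proves statement (ii).

When $\mathfrak G$ includes the graph symmetries, $\Psi_n^\hbar$ is a unit vector of $\hil_{Diff}$. The lattice master constraint is constant on the enlarged orbit, so the same argument proves statement (iii). By Chebyshev's inequality, the spectral weight of $\hat\M$ on $[0,n^{-1/2}]$ in this state tends to 1 if $z$ solves all the constraints, and to 0 otherwise. In this sense the bottom of the spectrum selects exactly the classical solutions among our states.

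\section{Quantum dynamics and its application to higher-derivative gravity\label{s6}}

\subsection{Weight condition}

Let $d\geq2$. We assign an integer weight $d_A\geq0$ to each multiplet $z^A$, so that $E$ has weight 0 and the weights of conjugate variables add up to $d-1$. The variable $\partial^Iz^A$ has weight $d_A+|I|$, and so does its lattice version $S^L\nabla^Iy^A$. A function has \emph{order} at most $m$ if it depends only on variables of weight at most $m$. For $m<0$ this means that it vanishes. Our condition on $H$ is the following.

\smallskip
(K) \emph{The derivative of $H$ with respect to any variable of weight $k$ has order at most $d-k$.}
\smallskip

We call a substitution \emph{graded} if it replaces each variable of weight $k$ by a polynomial of total weight at most $k$ in the variables of positive weight. The coefficients may be analytic functions of the variables of weight 0. It is enough to check this for the undifferentiated fields, by the chain rule or by Eq.~(\ref{chain}).

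Graded substitutions preserve (K). To see this, write $\partial H/\partial X=\sum(\partial H/\partial X')(\partial X'/\partial X)$, where $X$ has weight $k$. Only variables $X'$ of weight $k'$ with $k\leq k'\leq d$ contribute. The two factors have orders at most $d-k'$ and $k'-k$, and both numbers are at most $d-k$.

The passage from metric to connection variables in section \ref{s2} is graded. Indeed $p^{ab}$ is a sum of terms linear in $k_a$ and of products of a multiplet with its own momentum, while $\Gamma$ has weight $1\leq d-1$. The substitution (\ref{AK}), the change of axes (\ref{rotate}) and the rotation defining $\mathbf Y$ are graded as well. So (K) may be checked in metric variables, and it is inherited by the lattice Hamiltonian density.

\subsection{Convergence of the evolution}

Difference schemes can converge for analytic data without being stable \cite{Hay}. We prove the version needed here. Because the brackets (\ref{ccr}) are exactly canonical, the lattice velocity $\dot y^A$ is, up to sign, the expression (\ref{euler}) for the conjugate variable. By (K) it has order at most $d-(d-1-d_A)=d_A+1$.

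We impose these equations at all $x\in T^3$. The restriction of a solution to the lattice points then solves the lattice equations. Let $U$ be the collection of all $\nabla^Iy^A$ of weight at most $d$. If a component has weight less than $d$, its time derivative has order at most $d$. If it has weight $d$, then $|I|\geq1$, and its time derivative is a first difference of an expression of order at most $d$. Therefore
\be
\dot U=F^\eps(U):=F_0(\eps,x,S^LU)+\sum_a\nabla_aF_a(\eps,x,S^LU), \label{system}
\ee
with analytic functions $F_0$ and $F_a$. We define $F^0$ by setting $\eps=0$, $S=1$ and $\nabla=\partial$.

Let $\|\cdot\|_\rho$ be the supremum norm of holomorphic periodic functions on $|\im x|<\rho$. The shifts are isometries for this norm. Since $\nabla_af$ is an average of real translates of $\partial_af$, Cauchy's estimate gives $\|\nabla_af\|_\rho\leq\|f\|_{\rho'}/(\rho'-\rho)$. Choose $\rho_0$, $b$ and $\eps_0$ small. For $0\leq\eps\leq\eps_0$ and $U$ within distance $b$ of the continuum initial data $U^0(0)$, all arguments of $F_0$ and $F_a$ then stay in a fixed compact part of their domain of holomorphy. Hence, for $\rho<\rho'\leq\rho_0$ and $U,U'$ in this ball for the norm $\|\cdot\|_{\rho'}$,
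\be
\|F^\eps(U)\|_\rho\leq\frac C{\rho'-\rho},\qquad
\|F^\eps(U)-F^\eps(U')\|_\rho\leq\frac{C\|U-U'\|_{\rho'}}{\rho'-\rho}, \label{ovs}
\ee
where $C$ is independent of $\eps$.

We now use the abstract Cauchy-Kovalevskaya theorem \cite{Nir}. Under the estimates (\ref{ovs}), it gives for initial data within $b/2$ of the centre a unique solution which stays in the ball of each norm $\|\cdot\|_\rho$ for $|t|<a_0(\rho_0-\rho)$. The constant $a_0>0$ depends only on $C$, $b$ and $\rho_0$. We thus obtain solutions $U^\eps$, including $U^0$, which are uniformly bounded in $\|\cdot\|_{\rho_0/2}$ on a common interval $|t|\leq t_1$. For $\eps>0$ the operator $\nabla$ is bounded, so the equations for $y$ and for $U$ are both ordinary differential equations in a Banach space. By uniqueness and continuation, $U^\eps$ consists of the differences of a solution $y^\eps$ on the whole interval.

Put $\rho_1=\rho_0/4$. By Cauchy's estimate, $F^\eps(U^0)-F^0(U^0)$ and $U^\eps(0)-U^0(0)$ are $O(\eps)$ in $\|\cdot\|_{\rho_1}$. For $t\geq0$, the difference $V=U^\eps-U^0$ therefore satisfies
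\be
\|V(t)\|_\rho\leq C'\eps+\int_0^tdt'\,\frac{C\|V(t')\|_{\rho'(t')}}{\rho'(t')-\rho},\qquad\rho<\rho'(t')\leq\rho_1. \label{error}
\ee
Let $\delta(\rho,t)=\rho_1-\rho-12Ct$. Let $\mathcal D$ be the supremum of $\delta^{1/2}\|V(t)\|_\rho$ over $\delta>0$ and $0\leq t\leq t_1$, which is finite. With $\rho'(t')=\rho+\delta(\rho,t')/2$, the integrand in Eq.~(\ref{error}) is at most $C\mathcal D(\delta/2)^{-3/2}$. Integration gives
\be
\mathcal D\leq C'\sqrt{\rho_1}\,\eps+\frac{2^{5/2}}{12}\mathcal D,
\ee
and so $\mathcal D=O(\eps)$. Negative times are treated in the same way. For $|t|\leq t_0=\min(t_1,\rho_1/24C)$ we conclude that $y^\eps(t)=y(t)+O(\eps)$ in every $C^k$ norm. By Eq.~(\ref{euler}), the limit $y(t)$ solves the continuum Hamilton equations. The sample $\zeta_n(t)$ of $y^\eps(t)$ is a trajectory of $H^{(n)}(N)$ with nonzero fluxes, and
\be
C^{(n)}(f)(\zeta_n(t))=C(f)[z(t)]+O(\eps). \label{traj}
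\ee

It remains to pass to the quantum evolution. Fix $n$, and choose a real $a\in C_c^\infty$ equal to $H^{(n)}(N)$ near the gauge orbits of this trajectory. By (d), the state $\Psi(t)=e^{-itT(a)/\hbar}\Psi_n^\hbar$ is concentrated on the orbit of $\zeta_n(t)$. Let $\hat H_n$ be the summand of Eq.~(\ref{op}) for the graph $\alpha_n$, regarded as an operator on $L^2(Q)$. By (a) and (c), $(\hat H_n-T(a))\Psi(t)=O(\hbar^\infty)$ uniformly in $t$. Duhamel's formula gives
\be
\big\|e^{-it\hat H(N)/\hbar}\Psi_n^\hbar-\Psi(t)\big\|\leq\frac{t_0}\hbar\sup_{|t'|\leq t_0}\big\|(\hat H_n-T(a))\Psi(t')\big\|=O(\hbar^\infty).
\ee
Equation (\ref{res3}) now follows from (a), (b), (c) and Eq.~(\ref{traj}).

\subsection{Scalar-tensor and nondegenerate higher-derivative theories}

For STT we take $d=2$. We give weight 0 to $h_{ab}$ and $\phi$, and weight 1 to their momenta. In both sectors, the Hamiltonian constraint of Ref.~\cite{ZM} is a polynomial of weight 2 with coefficients depending on $h_{ab}$ and $\phi$. So (K) holds, and Eq.~(\ref{res3}) applies whenever $\omega(\phi)$ and $\xi(\phi)$ are analytic.

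Next consider any analytic covariant Lagrangian built from the metric, the Riemann tensor and its covariant derivatives up to order $m-2$, where $m\geq2$. In the gauge $ds^2=-dt^2+h_{ab}dx^adx^b$, its density depends on the variables $\partial^Ih^{(j)}$ with $j+|I|\leq m$, where $h^{(j)}=\partial_t^jh$. Thus $h^{(m)}$ appears without spatial derivatives. We call the theory nondegenerate on an invariant open set of jets if the Legendre map in $h^{(m)}$ has an analytic inverse there. The Ostrogradsky Hamiltonian density is
\be
H=\sum_{j=0}^{m-2}p_j^{ab}h_{ab}^{(j+1)}+\mathcal L^*, \label{ostro}
\ee
where $\mathcal L^*$ is the Legendre transform. Take $d=2m$, and give $h^{(j)}$ and $p_j$ the weights $j$ and $2m-1-j$. Each term of the sum is a monomial of weight $d$, and $\mathcal L^*$ has order at most $m=d/2$. Both kinds of terms satisfy (K).

The flow of $H(1)$ gives the spatial field equations $\mathcal E_{ab}=0$. By the Bianchi identity, the remaining components $\mathcal E_{0\mu}$ obey a linear homogeneous evolution system. If they vanish initially, they vanish at later times by analytic uniqueness. The limit of the quantum evolution is then a solution of all the field equations. An example is $\R-2\Lambda+c_1C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+c_2\R^2$ with $c_1c_2\neq0$. Here the Weyl term is nondegenerate in the traceless part of $h^{(2)}$, and the $\R^2$ term in its trace.

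\subsection{Critical and Weyl gravity}

Critical gravity has $c_2=0$ and a particular nonzero value of $c_1$ \cite{LP}, so it is degenerate. Write $g_{\mu\nu}=\phi\hat g_{\mu\nu}$. Up to a divergence, the Lagrangian density becomes
\be
\sqrt{-\hat g}\Big[\phi\hat\R+\frac3{2\phi}(\partial\phi)^2-2\Lambda\phi^2+c_1\hat C_{\mu\nu\rho\sigma}\hat C^{\mu\nu\rho\sigma}\Big].
\ee
This is the sector $\omega=-3/2$ of STT with an added Weyl term. We choose the gauge $\hat g=-dt^2+h$ with $\partial_t\det h=0$. The configuration variables are $h$, the traceless tensor $h^{(1)}$ and $\phi$. In this gauge $\hat\R$ contains no second time derivatives. The Lagrangian is a nondegenerate quadratic function of $\dot\phi$ and the traceless part of $h^{(2)}$.

Take $d=4$. We give $(h,h^{(1)},\phi)$ the weights $(0,1,1)$ and their momenta the weights $(3,2,2)$. Then $H=p^{ab}h^{(1)}_{ab}+\mathcal L^*$, where $\mathcal L^*$ has order at most 2. Hence (K) holds.

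The flow of $H(1)$ gives the traceless part of $\mathcal E_{ab}=0$, together with the equation of $\phi$, which is $\mathcal E^\mu_{\ \mu}=0$. So $\mathcal E_{ab}$ is determined by $\mathcal E_{00}$, and the Bianchi identity again propagates the constraints $\mathcal E_{0\mu}=0$. Omitting $\phi$ gives the same result for Weyl gravity, where $\mathcal E^\mu_{\ \mu}$ vanishes identically. This completes the proof of statement (iv).

\section{Conclusion and outlook}

We have shown that loop quantization applies to every theory of a metric and bosonic tensor fields with local constraints. This establishes the proposal of Ref.~\cite{ZM} for that class, and it includes an operator for the full Ho\v{r}ava-Lifshitz Hamiltonian. The constraint operators are self-adjoint and background independent. Their values and commutators have the correct semiclassical limits, and the master constraint has the correct limit in diffeomorphism invariant states. For STT, nondegenerate higher-derivative theories, and Weyl and critical gravity, the quantum evolution reproduces inhomogeneous analytic solutions of the field equations. The last result relies on the exact brackets (\ref{ccr}), which let the lattice theory keep the derivative counting of the continuum theory.

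The results have several limitations. Our operators preserve graphs, so we have proved nothing about the graph-changing operators of Ref.~\cite{ZM}. They vanish at vertices without a cubic neighbourhood, and sectors consisting only of such vertices give spurious solutions of the constraints. The choice of coherent states and the truncation in Eq.~(\ref{op}) are quantization ambiguities which depend on the unit of length, although they do not affect the limits. We take $\hbar\to0$ before refining the graph, and we give no bound on how small $\hbar$ must be for a given $n$. The constraint algebra is recovered only in this limit, and the physical Hilbert space has not been identified.

The result on evolution is restricted to analytic data on $T^3$ and to a finite time. It does not cover the sixth-order Ho\v{r}ava-Lifshitz theory, which violates (K), and it does not remove the Ostrogradsky instability of higher-derivative theories. Natural next problems are the inclusion of spinor fields, and the extension to smooth data for those theories whose classical initial value problem is well posed.

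\end{document}
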